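\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ext}{\mathfrak{E}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Orthogonality and the $\lambda$-function]{Orthogonality and a short computation of the $\lambda$-function in JBW$^*$-triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jamjoom, Peralta, Siddiqui and Tahlawi proved that, in a JBW$^*$-triple, the Aron-Lohman function $\lambda(a)$ equals $\frac{1+m_q(a)}{2}$ if $a$ is Brown-Pedersen quasi-invertible, and equals $\frac12(1-\alpha_q(a))=\frac12$ otherwise. We give a short proof of this theorem and of its companions for general JB$^*$-triples. The proof rests on the observation that the Bergman operator satisfies $B(e,e-z)x=B(e,e)x$ whenever $x$ and $z$ are orthogonal. As a by-product, we show that the distance from a non-quasi-invertible element $a$ of a JB$^*$-triple to the extreme points of the closed unit ball, when there are any, is $\max\{1+\alpha_q(a),\|a\|-1\}$. This answers a question of the same authors.
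\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Banach space whose closed unit ball $X_1$ has a non-empty set $\Ext(X_1)$ of extreme points. The \emph{$\lambda$-function} of Aron and Lohman \cite{AL} assigns to $a\in X_1$ the supremum of the weights $t$ in the convex decompositions $a=te+(1-t)y$ with $e\in\Ext(X_1)$ and $y\in X_1$. Equivalently,
\begin{equation}\label{eq:lambda}
\lambda(a)=\sup\{t\in[0,1]:\ \|a-te\|\le 1-t\ \text{ for some } e\in\Ext(X_1)\}.
\end{equation}
If $\lambda$ is bounded away from zero on $X_1$, then $X$ is said to have the \emph{uniform $\lambda$-property}.\smallskip

This function was computed by Pedersen for von Neumann algebras \cite{Ped}, and by Brown and Pedersen for unital C$^*$-algebras \cite{BP95,BP97}, in terms of quasi-invertible elements. Tahlawi, Siddiqui and Jamjoom \cite{TSJ} studied the corresponding set $E_q^{-1}$ in a JB$^*$-triple $E$. Two quantities are attached to it. One is $\alpha_q(a)=\dist(a,E_q^{-1})$. The other, $m_q(a)$, is the least positive point of the triple spectrum of $a$ if $a\in E_q^{-1}$, and is zero otherwise. The main theorem of Jamjoom, Peralta, Siddiqui and Tahlawi \cite[Theorem 4.2]{JPST} states that in every JBW$^*$-triple $W$
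\begin{equation}\label{eq:main}
\lambda(a)=\begin{cases}
\frac{1+m_q(a)}{2}, & \text{if } a\in W_1\cap W_q^{-1},\\[4pt]
\frac12(1-\alpha_q(a))=\frac12, & \text{if } a\in W_1\setminus W_q^{-1}.
\end{cases}
\end{equation}
They also show that the first line remains true in any JB$^*$-triple whose ball has extreme points, and that $\lambda(a)\le\frac12(1-\alpha_q(a))$ then holds in the second case \cite[Theorem 3.4 and Corollary 3.7]{JPST}.\smallskip

The proof in \cite{JPST} begins with a computation involving Peirce components and generalized inverses. It shows that an element is quasi-invertible if its Peirce-2 component relative to a complete tripotent is invertible. This serves to identify $m_q$ with a distance, and then to estimate $\dist(a,\Ext(E_1))$, separately on $E_q^{-1}$ and on its complement. A spectral approximation gives $\alpha_q=0$ in a JBW$^*$-triple. The lower bounds for $\lambda$ come from decompositions into unitaries, one of which is obtained from Pedersen's theorem. The later papers \cite{JPST2,Per} quote the result, and we know of no other proof, although the bound $\lambda\ge\frac12$ also follows from Siddiqui's theorem that each point of $W_1$ is the average of two extreme points \cite{Sid}.\smallskip

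Here we give a direct route to \eqref{eq:main}. Section 2 fixes the background and contains two short lemmas on the elements which are orthogonal to some non-zero element. These elements are at distance at least $1$ from every extreme point, and their set is at distance at most $m_q(a)$ from any given $a$. In Section 3 the triangle inequality turns the two lemmas into
$$\|a-te\|\ge t-m_q(a)\qquad (a\in E,\ e\in\Ext(E_1),\ t\ge0),$$
from which the results for JB$^*$-triples are read off (Theorem \ref{t:JB}). This inequality is also a consequence of \cite[Theorem 3.1]{JPST}, and what is new is its proof. Section 4 obtains \eqref{eq:main} with one application of the Krein-Milman theorem (Theorem \ref{t:JBW}). The argument needs no invertibility theory in JB$^*$-algebras, no generalized inverses and no unitary decompositions. The equality $\alpha_q=0$ comes out of it without a separate proof. No result of \cite{JPST} is used.\smallskip

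Section 5 is not needed for \eqref{eq:main}. There we recover the distance formulae of \cite{JPST} and prove that
$$\dist(a,\Ext(E_1))=\max\{1+\alpha_q(a),\|a\|-1\}\qquad(a\in E\setminus E_q^{-1}),$$
as asked in \cite[Remark 4.6]{JPST} (Theorem \ref{t:dist}).

\section{Orthogonality and Brown-Pedersen quasi-invertibility}

A \emph{JB$^*$-triple} \cite{Ka83} is a complex Banach space $E$ with a continuous product $\{x,y,z\}=L(x,y)z$, symmetric and linear in $x,z$ and conjugate linear in $y$, such that
$$[L(x,y),L(a,b)]=L(\{x,y,a\},b)-L(a,\{y,x,b\}),$$
each $L(x,x)$ is hermitian with non-negative spectrum, and $\|\{x,x,x\}\|=\|x\|^3$. It is a \emph{JBW$^*$-triple} if it has a Banach space predual. Throughout, $E$ denotes a non-zero JB$^*$-triple. We have $\|\{x,y,z\}\|\le\|x\|\|y\|\|z\|$ \cite[Corollary 3]{FR86}.\smallskip

Write $Q(x)y=\{x,y,x\}$, and let $B(x,y)=I-2L(x,y)+Q(x)Q(y)$ be the \emph{Bergman operator}. We need the classical Jordan form of $(1+t)(1-t)=1-t^2$, namely
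\begin{equation}\label{eq:square}
B(x,-y)B(x,y)=B(x,Q(y)x).
\end{equation}
To check it, put $L=L(x,y)$ and $T=Q(x)Q(y)$. The basic identities $L(x,y)Q(x)=Q(x)L(y,x)$, $L(x,Q(y)x)=2L^2-T$ and $Q(Q(y)x)=Q(y)Q(x)Q(y)$ (see \cite[\S 2]{Loos}) show that $LT=TL$ and that both sides equal $(I+T)^2-4L^2$.\smallskip

The remaining background consists of three standard facts.

\begin{enumerate}
\item[$(a)$] If $e$ is a \emph{tripotent}, that is, $\{e,e,e\}=e$, then $E$ is the direct sum of the subtriples $E_k(e)=\ker(L(e,e)-\frac k2 I)$, $k=0,1,2$, and $B(e,e)$ is the projection onto $E_0(e)$. The set $\Ext(E_1)$ consists exactly of the \emph{complete} tripotents, those with $E_0(e)=\{0\}$ \cite[Theorem 3.2.3]{Chu}.

\item[$(b)$] The conditions $L(x,z)=0$, $L(z,x)=0$ and $\{x,x,z\}=0$ are equivalent \cite[Lemma 1]{BFGMP}. When they hold, $x$ and $z$ are \emph{orthogonal}, written $x\perp z$. If $e$ is a tripotent, $x\in E_2(e)$ and $z\in E_0(e)$, then $x\perp z$ and $\|x+z\|=\max\{\|x\|,\|z\|\}$ \cite[\S1, Lemma 1.3]{FR85}.

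\item[$(c)$] The closed subtriple generated by $a\in E$ is isometrically isomorphic to $C_0(\Omega_a)$, where $\Omega_a\subseteq(0,\|a\|]$ and $\Omega_a\cup\{0\}$ is compact, with $a$ corresponding to the function $\tau\mapsto\tau$ \cite[Corollary 1.15]{Ka83}. We regard the functions in $C_0(\Omega_a)$ as elements of $E$.
\end{enumerate}

The set $\Omega_a$ is the positive part of the triple spectrum of $a$. It is bounded away from zero precisely when $a$ is von Neumann regular \cite{Ka96}. In that case the constant function $1$ is a tripotent $r(a)\in E$, the \emph{range tripotent} of $a$, and $a\in E_2(r(a))$. This includes $a=0$, with $\Omega_0=\emptyset$ and $r(0)=0$.\smallskip

An element $a$ is \emph{Brown-Pedersen quasi-invertible}, written $a\in E_q^{-1}$, if it is von Neumann regular and $r(a)$ is complete. (By \cite[Theorems 6 and 11]{TSJ}, it is equivalent to require that $B(a,b)=0$ for some $b$.) As in \cite{JPST}, we put $m_q(a)=\min\Omega_a>0$ for $a\in E_q^{-1}$, and $m_q(a)=0$ otherwise. On $E_q^{-1}$ this is the square root of the quadratic conorm of \cite{BKMPR}. By $(c)$,
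\begin{equation}\label{eq:range}
\|a-t\,r(a)\|=\max\{\|a\|-t,\ t-m_q(a)\}\qquad(a\in E_q^{-1},\ t\ge0).
\end{equation}

We come to the two lemmas. The first is the key step.

\begin{lemma}\label{l:far}
Let $e\in\Ext(E_1)$, and let $z\in E$ be orthogonal to some $x\neq0$. Then $\|e-z\|\ge1$.
\end{lemma}

\begin{proof}
Put $b=e-z$. Since $L(x,z)=L(z,x)=0$, we have $\{e,b,x\}=\{e,e,x\}$ and $Q(b)x=Q(e)x$. Hence
$$B(e,b)x=B(e,e)x=0.$$
Let $b_0=b$ and $b_{n+1}=Q(b_n)e$. Then $\|b_n\|\le\|b\|^{2^n}$, and \eqref{eq:square} gives $B(e,b_n)x=0$ for every $n$. If $\|b\|<1$, then $b_n\to0$, and so $x=B(e,0)x=0$, a contradiction.
\end{proof}

In a unital C$^*$-algebra the displayed line reads $(1-eb^*)x(1-b^*e)=(1-ee^*)x(1-e^*e)=0$. The rest of the proof only verifies the well-known injectivity of $B(e,b)$ for $\|b\|<1$.

\begin{lemma}\label{l:near}
Let $a\in E$ and $s>m_q(a)$. Then there is $z\in E$, orthogonal to some $x\ne0$, with $\|a-z\|\le s$.
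\end{lemma}

\begin{proof}
If $\Omega_a$ meets $(0,s)$, take $z(\tau)=(\tau-s)^+$ and $x(\tau)=\tau(s-\tau)^+$ in $C_0(\Omega_a)$. Then $x\neq 0$, $\{x,x,z\}=0$ and $\|a-z\|\le s$.

Otherwise $\Omega_a\subseteq[s,\infty)$. Thus $r(a)\in E$, and $r(a)$ is not complete, because $m_q(a)<s$. Take $z=a$ and any non-zero $x\in E_0(r(a))$.
\end{proof}

The idea of detecting quasi-invertibility through orthogonality appears, in qualitative form, in \cite[Lemma 2.1]{JPST}.

\section{Multiples of extremals and the $\lambda$-function}

All our upper bounds for $\lambda$ come from one inequality.

\begin{proposition}\label{p:key}
For all $a\in E$, $e\in\Ext(E_1)$ and $t\ge0$,
$$\|a-te\|\ge t-m_q(a).$$
In particular, $\|a-te\|<t$ implies $a\in E_q^{-1}$.
\end{proposition}

\begin{proof}
We may assume $t>0$. Given $s>m_q(a)$, choose $z$ as in Lemma \ref{l:near}. Lemma \ref{l:far}, applied to $z/t$, gives $t\le\|te-z\|\le\|te-a\|+s$. Let $s$ decrease to $m_q(a)$.
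\end{proof}

\begin{theorem}\label{t:JB}
Let $E$ be a JB$^*$-triple with $\Ext(E_1)\neq\emptyset$, and let $a\in E_1$. If $a\in E_q^{-1}$, then $\lambda(a)=\frac{1+m_q(a)}2$. If $a\notin E_q^{-1}$, then $\lambda(a)\le\frac12(1-\alpha_q(a))$.
\end{theorem}

\begin{proof}
Let $t\in[0,1]$ and $e\in\Ext(E_1)$ satisfy $\|a-te\|\le1-t$. Proposition \ref{p:key} gives $t-m_q(a)\le1-t$, that is, $t\le t_0:=\frac{1+m_q(a)}2$.

If $a\in E_q^{-1}$, then $\|a-t_0r(a)\|=1-t_0$ by \eqref{eq:range}. Hence $\lambda(a)=t_0$.

If $a\notin E_q^{-1}$, then $t\le\frac12$. For every $s>1-2t$ we have
$$\|(a+se)-(t+s)e\|\le1-t<t+s,$$
so $a+se\in E_q^{-1}$ by Proposition \ref{p:key}. Thus $\alpha_q(a)\le1-2t$, that is, $t\le\frac12(1-\alpha_q(a))$.
\end{proof}

The translation by a multiple of $e$ in the last step is borrowed from the proof of \cite[Theorem 3.6]{JPST}.

\begin{remark}
Theorem 3.4 of \cite{JPST} also says that, for $a\in E_1\cap E_q^{-1}$ and $\frac12\le t\le\frac{1+m_q(a)}2$, one can write $a=tu+(1-t)v$ with both $u$ and $v$ extreme. We do not need this, but recall the usual scalar argument (cf. \cite{KP}). If $t=1$, then $a=r(a)$. If $t<1$, the map $\theta\mapsto|t+(1-t)\exp(i\theta)|$ is a homeomorphism of $[0,\pi]$ onto $[2t-1,1]\supseteq\Omega_a$. Let $\theta(\tau)$ be its inverse, and put
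$$u(\tau)=\frac{\tau}{t+(1-t)\exp(i\theta(\tau))},\qquad v(\tau)=u(\tau)\exp(i\theta(\tau)).$$
These unimodular functions on $\Omega_a$ are tripotents, and $a=tu+(1-t)v$. Since $r(a)\in E_2(u)$, fact $(b)$ gives $E_0(u)\subseteq E_0(r(a))=\{0\}$. The same applies to $v$.
\end{remark}

\section{The case of a JBW$^*$-triple}

The product of a JBW$^*$-triple $W$ is separately weak$^*$ continuous \cite{BT}. Moreover, every $a\in W$ has a range tripotent in $W$: the functions $\tau^{1/(2n-1)}\in C_0(\Omega_a)$ converge weak$^*$ to a tripotent $r(a)$ with $a\in W_2(r(a))$ \cite[\S3]{ER}. We can now prove the main theorem.

\begin{theorem}\label{t:JBW}
Let $W$ be a non-zero JBW$^*$-triple and let $a\in W_1$. Then
$$\lambda(a)=\begin{cases}
\frac{1+m_q(a)}{2}, & \text{if } a\in W_q^{-1},\\[4pt]
\frac12(1-\alpha_q(a))=\frac12, & \text{if } a\notin W_q^{-1}.
\end{cases}$$
\end{theorem}

\begin{proof}
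Let $r=r(a)$. Since $|2\tau-\tau^{1/(2n-1)}|\le1$ on $[0,1]$ and $W_1$ is weak$^*$ closed, $\|2a-r\|\le1$.

We enlarge $r$ to a complete tripotent (cf. \cite[Lemma 3.12]{Horn}). The subtriple $W_0(r)=\ker L(r,r)$ is weak$^*$ closed. By the Krein-Milman theorem and $(a)$, it contains a tripotent $w$ which is complete in $W_0(r)$, with $w=0$ if $W_0(r)=\{0\}$. As $r\perp w$, the element $e=r+w$ is a tripotent and $r,w\in W_2(e)$. By $(b)$, any element of $W_0(e)$ lies in $W_0(r)$ and is orthogonal to $w$, so it is zero. Thus $e\in\Ext(W_1)$.

By $(b)$ again,
$$\|2a-e\|=\max\{\|2a-r\|,\|w\|\}\le1,$$
so $\lambda(a)\ge\frac12$. Theorem \ref{t:JB} settles the case $a\in W_q^{-1}$. In the other case it gives $\frac12\le\lambda(a)\le\frac12(1-\alpha_q(a))\le\frac12$, and equality holds throughout.
\end{proof}

\begin{corollary}
The uniform $\lambda$-property holds in all JBW$^*$-triples.\hfill$\Box$
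\end{corollary}

\section{Distance formulae in a general JB$^*$-triple}

Theorem 3.1 and Proposition 3.2 of \cite{JPST}, which were steps in the original proof, follow quickly from the above.

\begin{corollary}
For every $a\in E_q^{-1}$ we have
$$\dist(a,\Ext(E_1))=\max\{1-m_q(a),\|a\|-1\}$$
and $\dist(a,E\setminus E_q^{-1})=m_q(a)$.
\end{corollary}

\begin{proof}
Proposition \ref{p:key} and the triangle inequality give ``$\ge$'' in the first formula. By \eqref{eq:range}, the bound is attained at $r(a)$.

For $b\in E_q^{-1}$, \eqref{eq:range} also gives
\begin{equation}\label{eq:norm}
\big\|b-\|b\|\,r(b)\big\|=\|b\|-m_q(b)<\|b\|.
\end{equation}
By Lemma \ref{l:far}, no such $b$ is orthogonal to a non-zero element. Lemma \ref{l:near} therefore yields $\dist(a,E\setminus E_q^{-1})\le m_q(a)$. Conversely, if $\|c-a\|<m_q(a)$, then $\big\|c-\|a\|r(a)\big\|<\|a\|$ by \eqref{eq:norm}, and $c\in E_q^{-1}$ by Proposition \ref{p:key}.
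\end{proof}

The next distance formula is known for unital C$^*$-algebras \cite[Theorem 2.3]{BP97}, for $\|a\|\le1$ \cite[Theorem 4.5]{JPST}, and for triples in which $E_q^{-1}$ is dense \cite[\S2]{JPST2}. The inequality ``$\ge$'' is \cite[Theorem 3.6]{JPST}. For the reverse inequality we take the perturbation $a+\beta r(b)$ from \cite[Proposition 4.4]{JPST} and iterate it, somewhat as in Gardner's proof of the Russo-Dye theorem \cite{Gar}. The passage from the distance to $\lambda$ follows \cite[\S2]{JPST2}.

\begin{theorem}\label{t:dist}
Let $E$ be a JB$^*$-triple with $\Ext(E_1)\ne\emptyset$, and let $a\in E\setminus E_q^{-1}$. Then
$$\dist(a,\Ext(E_1))=\max\{1+\alpha_q(a),\|a\|-1\}.$$
If moreover $\|a\|<1$, then $\lambda(a)=\frac12(1-\alpha_q(a))$.
\end{theorem}

\begin{proof}
Let $e\in\Ext(E_1)$ and $d=\|a-e\|$. Proposition \ref{p:key} shows that $d\ge1$. It also shows that $a+se\in E_q^{-1}$ for $s>d-1$, because $\|(a+se)-(1+s)e\|<1+s$. Hence $d\ge1+\alpha_q(a)$. Clearly $d\ge\|a\|-1$ as well.\smallskip

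Now fix $\beta>\alpha_q(a)$, put $M=\max\{1+\beta,\|a\|-1\}$, and choose $b_0\in E_q^{-1}$ with $\|a-b_0\|\le\beta$. Given $b_n\in E_q^{-1}$ with $\|a-b_n\|\le\beta$, define
$$e_n=r(b_n)\in\Ext(E_1),\qquad b_{n+1}=a+\beta e_n.$$
Then $\|a-b_{n+1}\|=\beta$ and, by \eqref{eq:norm},
$$\big\|b_{n+1}-(\beta+\|b_n\|)e_n\big\|=\big\|a-\|b_n\|e_n\big\|<\beta+\|b_n\|.$$
So $b_{n+1}\in E_q^{-1}$ by Proposition \ref{p:key}, and the construction continues. We have
$$(1+\beta)(a-e_{n+1})=\big(b_{n+1}-(1+\beta)e_{n+1}\big)+\beta(a-e_n).$$
Since $\|b_{n+1}\|\le\|a\|+\beta$, the first summand has norm at most $M$, by \eqref{eq:range}. Therefore
$$\|a-e_{n+1}\|-M\le\frac{\beta}{1+\beta}\big(\|a-e_n\|-M\big),$$
and $\limsup_n\|a-e_n\|\le M$. Letting $\beta$ decrease to $\alpha_q(a)$ proves the distance formula.\smallskip

Finally, suppose $\|a\|<1$ and $0<t<\frac12(1-\alpha_q(a))$. The set $E_q^{-1}$ is invariant under multiplication by positive scalars, so the formula for $a/t$ gives
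$$\inf_{e\in\Ext(E_1)}\|a-te\|=\max\{t+\alpha_q(a),\|a\|-t\}<1-t.$$
Hence $\lambda(a)\ge t$ for all such $t$. The opposite bound is in Theorem \ref{t:JB}.
\end{proof}

\begin{remark}
Theorems \ref{t:JB} and \ref{t:dist} determine $\lambda$ on $E_1$ except at the norm-one elements outside $E_q^{-1}$. Theorem \ref{t:JBW} covers those elements when $E$ has a predual. We do not decide whether $\lambda(a)=\frac12(1-\alpha_q(a))$ holds for them in every JB$^*$-triple, which is the remaining case of a problem raised in \cite[\S1]{JPST2}.
\end{remark}

\end{document}
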